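\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,euscript,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\eps{{\varepsilon}}
\def\F{\EuScript{F}}
\def\M{\EuScript{M}}
\def\S{\EuScript{S}}
\def\T{\EuScript{T}}
\def\reals{{\mathbb R}}
\def\ints{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\one{{\mathbf 1}}

\begin{document}

\title{Optimal Size-Sensitive Discrepancy Bounds for Set Systems of Bounded Primal Shatter Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a set system on $n$ points has $O(m^{d_1}k^{d-d_1})$ traces of size at most $k$ on any $m$ of its points. Ezra proved that some two-coloring gives every set $S$ discrepancy $|S|^{1/2-d_1/(2d)}n^{(d_1-1)/(2d)}$ times a polylogarithmic factor, and asked whether this factor can be removed. We determine the optimal factor. It is $\Theta(\log^{1/2+1/(2d)}n)$ for $d_1=1$ and $\Theta(\log^{1/(2d)}n)$ for $1<d_1<d$. For $d_1=1$ we also determine, up to a constant factor and for all $k$ and $n$, the worst-case discrepancy of the sets of size at most $k$. As a consequence, halfplanes admit the bound $O(|S|^{1/4}\log^{3/4}(4n/|S|))$, and halfspaces in three dimensions admit the optimal bound $O(|S|^{1/3}\log^{2/3}(4n/|S|))$.
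\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider a set system $(X,\S)$ on $n\ge2$ points, with $\emptyset\in\S$. For $v\in\reals^X$ we write $v(S):=\sum_{x\in S}v_x$; vectors defined on a subset of $X$ are extended by zero. A \emph{coloring} is a vector $\chi\in\{-1,+1\}^X$, and $|\chi(S)|$ is the \emph{discrepancy} of $S$ under $\chi$. The \emph{traces} of $\S$ on $Y\subseteq X$ are the sets $S\cap Y$, $S\in\S$. We look for colorings under which smaller sets have smaller discrepancy, in systems of the following kind.

\begin{definition}[Clarkson--Shor property~\cite{Ezra-13,Ezra-14}]
Let $d\ge2$ be an integer and let $1\le d_1\le d$ be real. A set system has the \emph{$(d,d_1)$ property}, with constant $C$, if for every nonempty $Y\subseteq X$ and every $k\ge1$ it has at most $C|Y|^{d_1}k^{d-d_1}$ traces of size at most $k$ on $Y$.
\end{definition}

For example, points and halfspaces in $\reals^d$ have the $(d,\lfloor d/2\rfloor)$ property~\cite{CS-89}. Throughout, logarithms are binary, implied constants depend only on $d$, $d_1$ and $C$, and
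$$
\alpha:=\frac12-\frac1{2d}.
$$
For $d_1=d$ the property says that the primal shatter dimension is at most $d$, and Matou\v{s}ek's bound $O(n^\alpha)$ is optimal~\cite{Mat-95}. Ezra extended this bound as follows.

\begin{theorem}[Ezra~\cite{Ezra-13}]
\label{thm:ezra}
A system with the $(d,d_1)$ property has a coloring $\chi$ such that
$$
|\chi(S)|=O\left(|S|^{1/2-d_1/(2d)}\,n^{(d_1-1)/(2d)}\,f(n)\right)\quad\mbox{for all $S\in\S$},
$$
where $f(n)=\log^{3/2+1/(2d)}n$.
\end{theorem}

She asked whether the factor $f(n)$ is needed at all.

\paragraph{Related work.}
Dutta, Ezra and Ghosh~\cite{DEG-16,DG-14,Ezra-14} proved the optimal form of the packing lemma behind Theorem~\ref{thm:ezra}; see also Mustafa~\cite{Mustafa-16}. With that lemma, the partial coloring method gives $f(n)=\log^{1/(2d)}n$ for $d_1>1$ and $f(n)=\log^{1+1/(2d)}n$ for $d_1=1$. The preprint~\cite[Theorem~6]{DG-14} states bounds with factors at most $\sqrt{\log\log n}$ and $\log n\sqrt{\log\log n}$, respectively.\footnote{Theorem~\ref{thm:lower2} shows that the first of these cannot hold when $1<d_1<d$. In the entropy estimate of~\cite{DG-14}, the coarse levels contribute order $n$ for each of $\Theta(\log n)$ size classes, rather than order $n$ in total.} For halfplanes, Har-Peled and Sharir~\cite{HS-11} obtained $O(|S|^{1/4}\log n)$. All these bounds for $d_1=1$ lose at least a factor $\log n$.

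We use the recent solution of the Koml\'os conjecture by Guo, Fang and Lu~\cite{GFL-26}, in the form given by Karingula and Lovett~\cite{KL-26}. The use of Fisher information, or Dirichlet energy, in discrepancy comes from Smirnov and Vershynin~\cite{SV-26}; see also~\cite{Bandeira-26}. Smirnov~\cite{Smirnov-26} combined it with chaining to obtain partial colorings. Lemmas~\ref{lem:price}(b) and~\ref{lem:static} below are coordinatewise versions of his estimates.

\paragraph{Our results.}
We show that the best possible factor in Theorem~\ref{thm:ezra} is
$$
f(n)=\begin{cases}
\Theta(\log^{1/2+1/(2d)}n) & \mbox{if } d_1=1,\\
\Theta(\log^{1/(2d)}n) & \mbox{if } 1<d_1<d.
\end{cases}
$$
So the factor can be removed only in Matou\v{s}ek's case $d_1=d$. For $1<d_1<d$ the new part is the lower bound (Theorem~\ref{thm:lower2}). For $d_1=1$ we find a single coloring with
$$
|\chi(S)|=O\left(|S|^{1/2-1/(2d)}\log^{1/2+1/(2d)}\frac{4n}{|S|}\right)
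$$
for all nonempty $S\in\S$ (Theorem~\ref{thm:main}). At $|S|=\Theta(n)$ this is Matou\v{s}ek's bound, with no loss.

For $d_1=1$ we also find the exact order of the discrepancy at every size. For $1\le k<2n$ put $L:=\log(4n/k)$ and
\begin{equation}
\label{eq:D}
D(k,n):=\begin{cases}
k & \mbox{if } k\le L,\\[1mm]
\dfrac{k^{\alpha}L^{1-\alpha}}{\sqrt\rho},\quad \rho:=\min\{L,\log(2k/L)\}, & \mbox{if } k>L.
\end{cases}
\end{equation}
The worst-case discrepancy of the sets of size at most $k\le n$, in a system with the $(d,1)$ property, is $\Theta(D(k,n))$ (Theorems~\ref{thm:profile} and~\ref{thm:lower1}). For instance, $D(\sqrt n,n)=\Theta(n^{\alpha/2}\log^{1/(2d)}n)$.

For the upper bound we split $X$ into $O(\log n)$ layers by a fixed-point argument, and color them one after another. Each layer is colored completely. A barrier slows down those sets whose discrepancy has become large. As a result, the errors of $r$ consecutive layers add up to $\sqrt r$ times the error of one layer, as long as $r$ is at most logarithmic in the size of the set. This requires that no point meet too many slowed-down sets, an idea that also underlies the work of Bansal and Jiang~\cite{BJ-26} on the Beck--Fiala problem. Unlike the proof in~\cite{Ezra-13}, ours does not give a polynomial-time algorithm.

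\section{Preliminaries}
\label{sec:prelim}

\paragraph{Full colorings and prices.}
We start from the following result.

\begin{proposition}[Karingula and Lovett~{\cite[Lemma~1.4]{KL-26}}]
\label{prop:KL}
Let $P$ be a finitely supported probability distribution on a Euclidean space, with mean zero. Suppose that, for each $i$, the total variation distance between $P$ and its translate by $6v_i$ is at most $1/3$. Then some signed sum $\sum_i\pm v_i$ lies in the convex hull of the support of $P$.
\end{proposition}

Let $Y$ be a finite set, let $\one_x$ be the unit vector of $x\in Y$, and put $c_0:=1/2000$. A \emph{body} is a nonempty open convex set $K=-K$ in $\reals^Y$, possibly unbounded. A quadratic form $Q$ on $\reals^Y$ is \emph{admissible} if $Q(v)\ge c_0\|v\|_2^2$ for all $v$ and $Q(\one_x)\le2c_0$ for all $x$. Fix such a form. Let $\gamma$ be the Gaussian measure with density proportional to $\exp(-Q(v)/2)$, and let $G$ have law $\gamma$. For $w\in(0,\infty)^Y$ put
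$$
\lambda_w(K):=\inf_{0\ne f\in C_c^\infty(K)}\frac{\int\sum_x w_x(\partial_xf)^2\,d\gamma}{\int f^2\,d\gamma}.
$$
We call $\pi\in[0,\infty)^Y$ a \emph{price} of $K$ if $\lambda_w(K)\le\sum_xw_x\pi_x$ for every $w$. The next lemma replaces the entropy method in our analysis. It is proved in Appendix~\ref{app:price}.

\begin{lemma}
\label{lem:price}
\begin{enumerate}
\item[(a)] A price of $K$ is a price of every body containing $K$. An average of prices of $K$ is a price of $K$. The sum of a price of $K$ and a price of $K'$ is a price of $K\cap K'$.
\item[(b)] For $u\neq0$ and $t>0$, the slab $\{v:|\langle u,v\rangle|<t\}$ has the price
$$
\pi_x=4u_x^2\,t^{-2}\exp\left(-c_0t^2/(8\|u\|_2^2)\right).
$$
\item[(c)] Let $\Psi$ be convex, with $|\Psi(v)-\Psi(v')|\le\beta\sqrt{Q(v-v')}$ and $|\partial_x\Psi|\le\beta_x$ almost everywhere. If $t\ge4\beta>0$, then the body $\{v:\max\{\Psi(v),\Psi(-v)\}<\E\Psi(G)+t\}$ has the price
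$$
\pi_x=16\beta_x^2\,t^{-2}\exp\left(-t^2/(8\beta^2)\right).
$$
\item[(d)] If a body has a price with all entries at most $c_0$, then it contains a coloring of $Y$.
\end{enumerate}
\end{lemma}

\paragraph{$\delta$-packing.}
A family is \emph{$\delta$-separated} if the symmetric difference of any two distinct members has size greater than $\delta$.

\begin{theorem}[Shallow Packing Lemma~\cite{DEG-16,Mustafa-16}]
\label{thm:packing}
Let $0<\delta\le k\le n$. In an $n$-point system with the $(d,d_1)$ property, a $\delta$-separated family of sets of size at most $k$ has $O(n^{d_1}k^{d-d_1}/\delta^d)$ members.
\end{theorem}

Deleting or duplicating points preserves the $(d,d_1)$ property and its constant. Hence the theorem also holds when the points carry positive integer weights and all sizes are replaced by weights.

\section{The Construction}
\label{sec:construction}

\paragraph{Chaining.}
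We use the decomposition of~\cite{Mat-95,Ezra-13}, with weights. Fix $W\subseteq X$, positive integer weights $\omega$ on $W$, a bound $k\ge1$ and a \emph{scale} $\Delta>0$. Let $\F$ be the family of traces on $W$ of weight at most $k$, with the distance $\omega(S\triangle S')$. Choose nested maximal $(\Delta^22^{-m})$-separated families $\F_m\subseteq\F$, $m\in\ints$, all containing $\emptyset$. Then $\F_m=\{\emptyset\}$ for small $m$ and $\F_m=\F$ for large $m$. If $\F_m\ne\{\emptyset\}$, then $\Delta^22^{-m}<\min\{k,\omega(W)\}$. So Theorem~\ref{thm:packing} gives, for every $m$,
\begin{equation}
\label{eq:N}
|\F_m|-1\le N2^{dm},\qquad N=O\left(\omega(W)^{d_1}k^{d-d_1}\Delta^{-2d}\right).
\end{equation}

We regard the members of $\F_m$ as the \emph{nodes of level $m$} of a tree. The parent of $F\in\F_m$ is a nearest member $F'$ of $\F_{m-1}$, and the \emph{link} of $F$ is the vector $e=\one_F-\one_{F'}$. There are at most $N2^{dm}$ nonzero links of level $m$, and the support of each has weight at most $2\Delta^22^{-m}$. Zero links are ignored.

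Every $S\in\F$ has a \emph{chain} of nodes $(S_m)_{m\in\ints}$, where $S_m=S$ for large $m$ and $S_{m-1}$ is the parent of $S_m$. We say that $S$ is \emph{below} these nodes. The links of the chain sum to $\one_S$, and $\omega(S\triangle S_m)\le2\Delta^22^{-m}$.

Put $\theta_m:=2^{|m|/2-d\max\{m,0\}}$. For any fixed $c>0$, and since $d\ge2$,
\begin{equation}
\label{eq:theta}
2^{|m|/4}(1+m^2)^2\exp\left(-\frac{c\,2^{m-|m|/4}}{(1+m^2)^2}\right)=O(\theta_m),
\qquad \sum_{m\in\ints}2^{(d-1)m}\theta_m=O(1).
\end{equation}

\begin{lemma}
\label{lem:static}
For $H\subseteq X$, $k\ge1$ and $\Delta>0$ there is a vector $\pi\in[0,\infty)^H$, with sum $O(|H|^{d_1}k^{d-d_1}\Delta^{-2d})$, that has the following property. For every $Y\subseteq X$ and every admissible form on $\reals^Y$, the restriction of $\pi$ to $Y$ is a price of
$$
\{v\in\reals^Y: |v(S\cap H)|<\Delta\mbox{ for all $S\in\S$ with }|S\cap H|\le k\}.
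$$
\end{lemma}
\begin{proof}
Build the tree on $H$ with unit weights. The body contains the intersection of the slabs $|\langle e,v\rangle|<\Delta/(4(1+m^2))$, over all $m$ and all links $e$ of level $m$, because $\sum_m1/(1+m^2)<4$. By Lemma~\ref{lem:price}(b) and~(\ref{eq:theta}), such a slab has price $O(\theta_m/\Delta^2)$ on the support of $e$ and zero elsewhere. These bounds do not depend on $Y$ or on the form, and their total is $O(N\sum_m2^{(d-1)m}\theta_m)=O(N)$.
\end{proof}

This lemma already gives the known bound for $d_1>1$. Let $H$ be the set of uncolored points. For every power of two $k<2n$ apply the lemma with $\Delta^{2d}=A|H|^{d_1-1}k^{d-d_1}\log n$, and add the resulting vectors. The sum of all entries is $O(|H|/A)$. If $A$ is a large constant, the entries are at most $c_0$ on a set $Y$ containing half of $H$. Color $Y$ by Lemma~\ref{lem:price}(d), with $Q(v)=c_0\|v\|_2^2$, and repeat. Since $d_1>1$, the errors decrease geometrically, and
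\begin{equation}
\label{eq:large_d1}
|\chi(S)|=O\left(|S|^{1/2-d_1/(2d)}n^{(d_1-1)/(2d)}\log^{1/(2d)}n\right)\quad\mbox{for all $S\in\S$}.
\end{equation}

\paragraph{Layers and blocks.}
We now assume that $d_1=1$. Put $\eta:=1/(30(d+2))$ and $\ell:=\lceil\log n\rceil+2$. A \emph{task} is a pair $\tau=(\kappa,r)$, where $\kappa$ is a power of two and $r$ is an integer with $1\le r\le1+\eta\log\kappa$. Its \emph{blocks} are obtained by cutting $\{1,\ldots,\ell\}$ into consecutive intervals of length $r$, of which the last may be shorter. For a block $I$, let $I^+$ be $I$ extended by one index at each end. Given \emph{layers} $X_1,\ldots,X_\ell$, we write $X_J$ for the union of the layers with index in $J$.

\begin{proposition}
\label{prop:blocks}
Let finitely many tasks be given, with budgets $p_\tau>0$ of sum at most $1$. There are a partition of $X$ into layers $X_1,\ldots,X_\ell$, with $|X_{[1,j]}|\le2^{j-1}$ for all $j$, and a coloring $\chi$, such that
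$$
|\chi(S\cap X_I)|=O\left((r\kappa^{d-1}/p_\tau)^{1/(2d)}\right)
$$
for every given task $\tau=(\kappa,r)$, every block $I$ of $\tau$, and every $S\in\S$ with $|S\cap X_{I^+}|\le\kappa$.
\end{proposition}

The proof occupies the next four paragraphs. It uses a small constant $\eps$, a large constant $A$, and a large constant $\kappa_0$, chosen in this order. The implied constants within the proof do not depend on them.

Tasks with $\kappa<\kappa_0$ may be discarded, since every coloring satisfies them. We then replace $p_\tau$ by $\max\{p_\tau/2,\kappa^{-\eta}\}$; for large $\kappa_0$ the budgets still sum to at most $1$. For a task $\tau$ put
$$
\Delta:=(Ar\kappa^{d-1}/p_\tau)^{1/(2d)}\ge\kappa^{1/4}.
$$
The notation $O^*(\cdot)$ hides a fixed power of $\log\kappa$, and thus any fixed power of $r$.

\paragraph{Bounding the loads.}
Fix a map $\sigma:X\to\{0,\ldots,\ell\}$, which we think of as a tentative choice of layers. Consider a task $\tau$, an index $1\le j\le\ell$, and a power of two $1\le a\le r$. Let $j_0$ be the first index of the block containing $j$, and put
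$$
Z:=\sigma^{-1}(\{j-1,j\}),\qquad W:=\sigma^{-1}(\{j_0-1,\ldots,j\}).
$$
Give weight $a$ to the points of $Z$ and weight $1$ to the other points of $W$. Let $\T(\sigma,\tau,j,a)$ be the tree, at scale $\Delta$, of the family $\F$ of traces on $W$ of weight at most $2\kappa$. By~(\ref{eq:N}),
\begin{equation}
\label{eq:N2}
N=O\left(\frac{a\,p_\tau|W|}{Ar}\right)=O(|W|).
\end{equation}

A \emph{test node} is a nonempty node $F$ whose level $h=h(F)$ satisfies $0\le h\le8\log r$. Consider the links of $F$ and of its ancestors of level at least $-h$. Let $E_F$ be the set of points of $Z$ that lie in the support of one of them. Put $c_F:=a2^h/\Delta^2$. Since $a|E_F|\le4\Delta^22^h$, we have
\begin{equation}
\label{eq:cE}
c_F|E_F|\le4^{h+1}.
\end{equation}
With $S,S'$ ranging over the sets below $F$, define
$$
\|v\|_F:=\max_S\frac{|v(S)|}{\Delta},\qquad
R_F(v):=\left(2^{h/8}\max_{S,S'}\frac{|v(S)-v(S')|}{\Delta}-1\right)_+ .
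$$
The function $R_F$ is convex, and $|R_F(v)-R_F(v')|=O^*(\|v-v'\|_F)$.

Let $H$ be the set of points $x\in Z$ with $\sum_{F:\,x\in E_F}c_F>\kappa^{3\eta}$. Here and below $F$ ranges over test nodes. By~(\ref{eq:N}), (\ref{eq:N2}) and~(\ref{eq:cE}), $|H|=O^*(\kappa^{-3\eta}|W|)$. Let $g\in\reals^X$ have independent centered Gaussian entries of variance $1/c_0$. The following two estimates are proved in Appendix~\ref{app:claims}.

\begin{claim}
\label{clm:osc}
The sum of $\E R_F(g)$ over the test nodes of level $h$ is $O(N2^{-3h})$.
\end{claim}

\begin{claim}
\label{clm:form}
There is a positive semidefinite form $Q_0$ on $\reals^W$, of trace $O^*(\kappa^{-15\eta}|W|)$, such that for all $x\in Z\setminus H$ and all $v$,
$$
\sum_{F:\,x\in E_F}c_F\|v\|_F=O^*\left(\kappa^{3\eta}\sqrt{Q_0(v)}\right).
$$
\end{claim}

The tree puts five \emph{loads} on a point $x\in W$:
\begin{enumerate}
\item[(L1)] if $x\in Z$, the amount $a\theta_m/\Delta^2$ for every link of level $m\in\ints$ whose support contains $x$;
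\item[(L2)] $\sum_{F:\,x\in E_F}c_F\left(2^{-(d+3)h(F)}+\E R_F(g)\right)$;
\item[(L3)] the entry $\pi_x$ given by Lemma~\ref{lem:static} for the set $H$, the size $\kappa$ and the threshold $\Delta/(8r^2)$;
\item[(L4)] $\kappa^{12\eta}Q_0(\one_x)$;
\item[(L5)] $\kappa^{-d-1}|\{S\in\F:x\in S\}|$.
\end{enumerate}
The first two are supported on $Z$ and have total $O(N)$. For (L1) this follows from~(\ref{eq:theta}), and for (L2) from~(\ref{eq:cE}) and Claim~\ref{clm:osc}. The other three have total $O^*(\kappa^{-3\eta}|W|)$. For (L3) the total is $O^*(|H|)$; for (L4) use Claim~\ref{clm:form}; and for (L5) use $|\F|=O(|W|\kappa^{d-1})$ and $|S|\le2\kappa$.

Now multiply the loads on $x$ by $2^{-\sigma(x)}$. This factor is at most $2^{1-j}$ on $Z$, and at most $2^{r-j}\le2^{1-j}\kappa^\eta$ on $W$. Summing over $x$ and $a$, and using~(\ref{eq:N2}), we get
$$
2^{-j}|W|\left(O(p_\tau/A)+O^*(\kappa^{-2\eta})\right)=O\left(2^{-j}|W|\,p_\tau/A\right),
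$$
because $p_\tau\ge\kappa^{-\eta}$ and $\kappa\ge\kappa_0$. Since $\sigma\le j$ on $W$, the sum of $2^{-j}|W|$ over $j$ is at most $2\sum_x2^{-\sigma(x)}$. Let $\Lambda_x(\sigma)$ be the total load on $x$ from all trees $\T(\sigma,\tau,j,a)$. For large $A$ we conclude that
\begin{equation}
\label{eq:walras}
\sum_{x\in X}2^{-\sigma(x)}\Lambda_x(\sigma)\le\frac\eps8\sum_{x\in X}2^{-\sigma(x)}\qquad\mbox{for every }\sigma.
\end{equation}

\paragraph{Choosing the layers.}
Inequality~(\ref{eq:walras}) bounds an average of the loads. We turn it into a bound at every point, as in the classical existence proof for market equilibria.

For $t\in[0,\ell]^X$, let $\sigma$ be obtained by rounding each $t_x$ independently to $\lfloor t_x\rfloor$ or $\lceil t_x\rceil$, with mean $t_x$. The expected load $\overline\Lambda_x(t):=\E_\sigma\Lambda_x(\sigma)$ is continuous in $t$. By~(\ref{eq:walras}),
$$
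\sum_x2^{-t_x}\overline\Lambda_x(t)\le\frac\eps2\sum_x2^{-t_x}.
$$
Consider the map that replaces each $t_x$ by the point of $[0,\ell]$ nearest to $t_x+\eps-\overline\Lambda_x(t)$. By Brouwer's theorem it has a fixed point $t$. At this point $\overline\Lambda_x(t)\ge\eps$ if $t_x<\ell$, and $\overline\Lambda_x(t)\le\eps$ if $t_x>0$. By the first property, the points with $t_x<\ell$ contribute at most half of $\sum_x2^{-t_x}$. Hence $\sum_x2^{-t_x}\le2n2^{-\ell}\le1/2$. In particular no $t_x$ is zero, and so
\begin{equation}
\label{eq:load}
\E_\sigma\Lambda_x(\sigma)\le\eps\qquad\mbox{for every }x\in X.
\end{equation}
From now on $\sigma$ is the random rounding of this $t$. Put $X_j:=\{x:\lceil t_x\rceil=j\}$. Then $|X_{[1,j]}|\le2^{j-1}$. Moreover, for every possible value of $\sigma$ and every tree $\T(\sigma,\tau,j,a)$,
\begin{equation}
\label{eq:sandwich}
X_j\subseteq Z\subseteq X_{[j-1,j+1]},\qquad X_{[j_0,j]}\subseteq W\subseteq X_{[j_0-1,j+1]}.
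\end{equation}
By (L4) and~(\ref{eq:load}), the form
$$
Q(v):=c_0\|v\|_2^2+\E_\sigma\sum_{\tau,j,a}\kappa^{12\eta}Q_0(v|_W)
$$
is admissible on each $\reals^{X_i}$. All prices below refer to this form.

\paragraph{The barrier and the potentials.}
Fix a task $\tau$ and a block $I$ with first index $j_0$. Call $S\in\S$ \emph{tracked} if $|S\cap X_{I^+}|\le\kappa$. For such a set and $i\in I$, let $a_i(S)$ be the largest power of two $a\le r$ with $a|S\cap X_{[i-1,i+1]}|\le\kappa$. Then
\begin{equation}
\label{eq:clock}
\sum_{i\in I}\frac1{a_i(S)}\le\sum_{i\in I}\left(\frac2r+\frac{2|S\cap X_{[i-1,i+1]}|}{\kappa}\right)\le8.
\end{equation}
By~(\ref{eq:sandwich}), the trace of $S$ on $W$ belongs to the family of the tree $\T(\sigma,\tau,i,a_i(S))$. We speak of its chain as the chain of $S$.

Write $\chi_J$ and $g_J$ for the restrictions of $\chi$ and $g$ to $X_J$. Put
$$
y_i(S):=\frac{\chi_{[j_0,i)}(S)}{\Delta},\qquad s(y):=\sqrt{r^{-2}+(1-y^2)_+^2},\qquad\psi(y):=s(y)^{-8(d+3)}.
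$$
We color $X_1,X_2,\ldots$ in this order, so that for all $i\in I$ and all tracked $S$,
\begin{equation}
\label{eq:step}
|\chi(S\cap X_i)|<\frac{\Delta\,s(y_i(S))}{4\sqrt{a_i(S)}}.
\end{equation}
This suffices. Indeed, $s(y)\le1/r+2(1-|y|)_+$, so each step increases $\max\{1,|y_i(S)|\}$ by at most $1/(4r)$, and hence $|\chi(S\cap X_I)|\le5\Delta/4$.

The function $s^2$ is continuously differentiable, with $|(s^2)'|\le4s$ and, almost everywhere, $|(s^2)''|\le8$. Thus $s$ is $2$-Lipschitz, $|\psi'|=O^*(1)$, and $|\psi''|=O(\psi/s^2)$. During a step that obeys~(\ref{eq:step}), $s$ stays above half of its initial value. Taylor's formula therefore gives a constant $B=B(d)$ such that~(\ref{eq:step}) implies
\begin{equation}
\label{eq:taylor}
\psi(y_{i+1}(S))\le\left(1+\frac B{a_i(S)}\right)\psi(y_i(S))+\psi'(y_i(S))\frac{\chi(S\cap X_i)}{\Delta}.
\end{equation}

Let $j\in I$. For every test node $F$ of a tree $\T(\sigma,\tau,j,a)$ that has the trace of a tracked set below it, fix one such tracked set $\hat F$ in advance. The other test nodes are ignored. For $x\in X_j$, and quantities $U_F$ attached to the test nodes, write
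$$
\M_x[U_F]:=\E_\sigma\sum_a\ \sum_{F:\,x\in E_F\setminus H}c_FU_F,
$$
where $F$ and $H$ refer to $\T(\sigma,\tau,j,a)$. For $j_0\le i\le j$ put
$$
\Pi_i(F):=2^{-(d+3)h(F)}\prod_{i\le i'<j}\left(1+\frac B{a_{i'}(\hat F)}\right),
$$
and define the \emph{potential}
$$
\Phi^i_{\tau,x}:=\M_x\left[\Pi_i(F)\,\psi(y_i(\hat F))+\E_gR_F\left(\chi_{[j_0,i)}+g_{[i,j)}\right)\right].
$$
It depends only on the colors of the layers before $X_i$. It forecasts the price that $x$ will pay for~(\ref{eq:step}) when its own layer is colored.

By~(\ref{eq:clock}), the product in $\Pi_i(F)$ is $O(1)$. Also $\psi(0)\le1$, and $\E R_F(g_{[j_0,j)})\le\E R_F(g)$ by Jensen's inequality. So $\Phi^{j_0}_{\tau,x}$ is at most a constant times the expected load (L2) that the task $\tau$ puts on $x$. Along with~(\ref{eq:step}) we maintain
\begin{equation}
\label{eq:invariant}
\Phi^i_{\tau,x}\le\Phi^{j_0}_{\tau,x}+(i-j_0)\kappa^{-2\eta}\qquad\mbox{for all $j\in I$ with $j\ge i$, and all }x\in X_j.
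\end{equation}
This is trivial when $i=j_0$.

\paragraph{Coloring one layer.}
Suppose that, for all tasks, (\ref{eq:step}) holds for the layers before $X_i$ and~(\ref{eq:invariant}) holds at $i$. By~(\ref{eq:load}), and since $r\kappa^{-2\eta}\le\eps p_\tau$,
\begin{equation}
\label{eq:potential}
\sum_\tau\Phi^i_{\tau,x}=O(\eps)\qquad\mbox{for every }x\in X_i.
\end{equation}
We bound the prices of two kinds of constraints on the coloring $v$ of $X_i$.

\smallskip\noindent\emph{The constraints~(\ref{eq:step}).}
Fix $\sigma$, $\tau$ and $a$. Consider the tree $\T(\sigma,\tau,i,a)$ and the tracked sets with $a_i(S)=a$. For each link $e$ on the chain of one of these sets, let $s_e$ be the least value of $s(y_i(S))$ among those of them whose chain uses $e$. Since $s\ge1/r$ and $a\le r$, inequality~(\ref{eq:step}) for these sets follows from
$$
|v(S\cap H)|<\frac{\Delta}{8r^2}\qquad\mbox{and}\qquad
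\left|\langle e|_{X_i\setminus H},v\rangle\right|<\frac{\Delta s_e}{32\sqrt a\,(1+m^2)},
$$
where $m$ is the level of $e$. The first group of conditions has the price (L3). For the second group we use Lemma~\ref{lem:price}(b), noting that $\|e|_{X_i}\|_2^2\le2\Delta^22^{-m}/a$.

If $s_e\ge2^{-|m|/8}$, then by~(\ref{eq:theta}) the slab of $e$ has price $O(a\theta_m/\Delta^2)$ on the support of $e$. Together these slabs cost at most a constant times (L1).

Otherwise, let $h$ be the largest integer with $s_e<2^{-h/8}$. Then $|m|\le h\le8\log r$. Let $S$ attain $s_e$, and charge $e$ to the test node $F$ of level $h$ on the chain of $S$. The slab of $e$ has price $O(a\Delta^{-2}(1+h^2)^22^{h/4})$ on $E_F\setminus H$ and zero elsewhere. At most $2h+1$ links are charged to $F$, so together they cost $O(c_F)$ on $E_F\setminus H$. We claim that a charged node satisfies
$$
2^{-(d+3)h}\psi(y_i(\hat F))+R_F(\chi_{[j_0,i)})\ge5^{-8(d+3)}.
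$$
Indeed, if the second term is at most $1$, then $|y_i(\hat F)-y_i(S)|\le2\cdot2^{-h/8}$. In that case $s(y_i(\hat F))\le5\cdot2^{-h/8}$, and the first term suffices.

The left-hand side above is the quantity summed in $\Phi^i_{\tau,x}$ for $x\in X_i$. The body defined by~(\ref{eq:step}) does not depend on $\sigma$, so we may sum these prices over $\tau$ and $a$, and then average over $\sigma$. By~(\ref{eq:load}) and~(\ref{eq:potential}), the constraints~(\ref{eq:step}) of all tasks together have price $O(\eps)$ at every point of $X_i$.

\smallskip\noindent\emph{The constraints~(\ref{eq:invariant}).}
Fix $\tau$, an index $j>i$ in the block of $i$, and $x\in X_j$. Define a convex function on $\reals^{X_i}$ by
$$
\Psi_x(v):=\M_x\left[\Pi_i(F)\psi(y_i(\hat F))+\Pi_{i+1}(F)\psi'(y_i(\hat F))\frac{v(\hat F)}\Delta
+\E_gR_F\left(\chi_{[j_0,i)}+v+g_{[i+1,j)}\right)\right].
$$
If the coloring $v$ obeys~(\ref{eq:step}), then $\Phi^{i+1}_{\tau,x}\le\Psi_x(v)$ by~(\ref{eq:taylor}). Since $Q(v)\ge c_0\|v\|_2^2$, the vector $g|_{X_i}$ is distributed as $G$ plus an independent centered Gaussian vector. Hence $\E\Psi_x(G)\le\E\Psi_x(g|_{X_i})=\Phi^i_{\tau,x}$. To obtain~(\ref{eq:invariant}) at $i+1$, it is therefore enough that $v$ lie in the body of Lemma~\ref{lem:price}(c) for $\Psi_x$, with tolerance $\kappa^{-2\eta}$.

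We have $|\Psi_x(v)-\Psi_x(v')|=O^*(\M_x[\|v-v'\|_F])$. By Claim~\ref{clm:form}, the Cauchy--Schwarz inequality and the definition of $Q$, we may take $\beta=O^*(\kappa^{-3\eta})$. For $z\in X_i$, the derivative $\partial_z\Psi_x$ is bounded by $\beta_{x,z}=O^*(\M_x[\|\one_z\|_F])$. Now $\|\one_z\|_F\le1$, and it vanishes unless a set below $F$ contains $z$. So~(\ref{eq:cE}), (L5) and~(\ref{eq:load}) give
$$
\sum_{x\in X_j}\beta_{x,z}=O^*\Big(\E_\sigma\sum_a|\{S\in\F:z\in S\}|\Big)=O^*(\kappa^{d+1}).
$$
By Lemma~\ref{lem:price}(c), and since $\kappa\ge\kappa_0$, all these bodies for the task $\tau$ together have price at most
$$
O^*(\kappa^{2d+2+4\eta})\exp(-\kappa^\eta)\le\eps p_\tau
$$
at each $z\in X_i$.

\smallskip
The intersection of all the constraints thus has price $O(\eps)\le c_0$ at every point of $X_i$. By Lemma~\ref{lem:price}(d) it contains a coloring. This completes the induction, and the proof of Proposition~\ref{prop:blocks}.

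\paragraph{Wrapping up.}
Let numbers $p_k\ge0$ of sum at most $1$ be given, one for each power of two $k<2n$. Sets of size at most $k\le L$ have discrepancy at most $D(k,n)$ under any coloring. So consider $k$ with $k>L$ and $p_k>0$, and put
$$
b:=k/L,\qquad r:=\min\{\lfloor L\rfloor,\,1+\lfloor\eta\log b\rfloor\}=\Theta(\rho).
$$
Let $\kappa_*$ be the power of two in $[br,2br)$. Give the task $(2^u\kappa_*,r)$ the budget $p_k2^{-u}/8$, for $0\le u\le\log k$. Give the task $(2^j,1)$ the budget $p_k\sqrt{2^j/k}/8$, for $1\le j\le\log k$. These budgets sum to less than $p_k$. We do this for all $k$, add the budgets of coinciding tasks, and apply Proposition~\ref{prop:blocks}.

Let $|S|\le k$. At most $L+1$ layers have index greater than $\log k$, and they meet $O(L/r)$ blocks of length $r$. For such a block $I$, let $u_I\ge0$ be least with $|S\cap X_{I^+}|\le2^{u_I}\kappa_*$. Then
$$
|\chi(S\cap X_I)|=O\left(2^{u_I/2}\sqrt r\,b^\alpha p_k^{-1/(2d)}\right),\qquad
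\sum_I2^{u_I}\le\sum_I\left(1+\frac{2|S\cap X_{I^+}|}{br}\right)=O(L/r).
$$
So these blocks contribute $O(Lb^\alpha r^{-1/2}p_k^{-1/(2d)})=O(D(k,n)p_k^{-1/(2d)})$.

Every remaining layer has index $j\le\log k$. As $|X_{[j-1,j+1]}|\le2^j$, the task $(2^j,1)$ bounds its contribution by $O((2^{j(d-1)}\sqrt{k/2^j}/p_k)^{1/(2d)})$. These terms grow geometrically in $j$ and sum to $O(k^\alpha p_k^{-1/(2d)})$. Since $k^\alpha\le D(k,n)$, we have proved the following.

\begin{theorem}
\label{thm:profile}
Let $(X,\S)$ have the $(d,1)$ property, and let $p_k\ge0$, for the powers of two $k<2n$, have sum at most $1$. There is a coloring $\chi$ such that, whenever $p_k>0$,
$$
|\chi(S)|=O\left(p_k^{-1/(2d)}D(k,n)\right)\quad\mbox{for all $S\in\S$ with }|S|\le k.
$$
In particular, for any single $k\le n$, the sets of size at most $k$ have discrepancy $O(D(k,n))$.
\end{theorem}

Now take $p_k:=1/(4\rho^2)$ for $k>L$, with $\rho$ as in~(\ref{eq:D}). When $k$ doubles, $L$ decreases by $1$ and $\log(2k/L)$ increases by at least $1$. Both are at least $1$, so $\sum_kp_k\le\frac12\sum_{m\ge1}m^{-2}<1$. The resulting bound is $O(k^\alpha L^{1-\alpha}\rho^{1/d-1/2})$, which is $O(k^\alpha L^{1-\alpha})$ because $d\ge2$. For $k\le L$ we have $k\le k^\alpha L^{1-\alpha}$. Together with~(\ref{eq:large_d1}) this gives our main upper bound.

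\begin{theorem}
\label{thm:main}
A system with the $(d,d_1)$ property has a coloring $\chi$ such that every nonempty $S\in\S$ satisfies
$$
|\chi(S)|=\begin{cases}
O\left(|S|^{1/2-1/(2d)}\log^{1/2+1/(2d)}(4n/|S|)\right)&\mbox{if }d_1=1,\\[1mm]
O\left(|S|^{1/2-d_1/(2d)}n^{(d_1-1)/(2d)}\log^{1/(2d)}n\right)&\mbox{if }d_1>1.
\end{cases}
$$
\end{theorem}

\paragraph{Points and halfspaces.}
In dimensions $d=2,3$, halfspaces have the $(d,1)$ property, so Theorem~\ref{thm:main} applies with $d_1=1$. In the other direction, Pach and P\'alv\"olgyi~\cite[Sections~2--3]{PP-16} construct $\binom{2m}{m}-1$ points in the plane such that, under every coloring, some disk contains exactly $m$ of the points, all of one color. Lifting to the paraboloid turns the disks into halfspaces of $\reals^3$, with $|\chi(S)|=|S|=\Theta(\log n)$. Hence:

\begin{corollary}
\label{cor:halfspaces}
Any $n$ points in the plane can be colored so that every nonempty halfplane trace $S$ has discrepancy $O(|S|^{1/4}\log^{3/4}(4n/|S|))$. For halfspaces in $\reals^3$ the bound is $O(|S|^{1/3}\log^{2/3}(4n/|S|))$, and here the exponent $2/3$ cannot be lowered.
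\end{corollary}

\section{The Lower Bounds}
\label{sec:lower}

\paragraph{A $2$-adic set system.}
Let $q\ge2$ be a power of two, let $r\ge1$ be an integer, and put $U:=(\ints/2^{r-1}q\ints)^d$. The ground set $\Gamma=\Gamma_{q,r}$ consists of the integer tuples $x=(j,v,\xi,c)$ with
$$
0\le j<r,\qquad v\in[0,2^j)^d,\qquad\xi\in[0,q)^{d-1}\times\{1\},\qquad0\le c<q/2.
$$
We call $j=j(x)$ the \emph{depth} of $x$. There are $2^{dj}q^d/2$ points of depth $j$, so $|\Gamma|\le|U|$. For $\iota\in\{0,1\}$ put
$$
V_x:=\{u\in U:u\equiv v\bmod2^j\},\qquad
P_x^\iota:=\{u\in U:\langle\xi,u-v\rangle\equiv2^j(c+\iota q/2)\bmod2^jq\}.
$$
The sets of the system are $S_u^\iota:=\{x\in\Gamma:u\in V_x\setminus P_x^\iota\}$, for $u\in U$ and $\iota\in\{0,1\}$. Each has at most $rq^d$ points.

\begin{lemma}
\label{lem:gadget}
\begin{enumerate}
\item[(a)] For $z\in\reals^\Gamma$ and uniformly random $u\in U$,
$$
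\E\left(z(S_u^1)-z(S_u^0)\right)^2=\frac2q\sum_{x\in\Gamma}2^{-dj(x)}z_x^2.
$$
If $z$ is a coloring, this equals $rq^{d-1}$.
\item[(b)] For every integer $l\ge1$, there are at most $12|Y|(l+1)^{d-1}$ nonempty traces of size at most $l$ on any $Y\subseteq\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The difference equals $\sum_xz_x\phi_x(u)$, where $\phi_x:=\one_{V_x}(\one_{P_x^0}-\one_{P_x^1})$. Since $\E\phi_x^2=2^{-dj(x)}\cdot2/q$, it suffices to show that $\phi_x$ and $\phi_{x'}$ are orthogonal for distinct $x=(j,v,\xi,c)$ and $x'=(j',v',\xi',c')$.

If $j>j'$, translation by $(0,\ldots,0,2^jq/2)$ changes the sign of $\phi_x$ and preserves $\phi_{x'}$. If $j=j'$, and $v\ne v'$ or $\xi=\xi'$, the supports are disjoint. In the remaining case $j=j'$ and $\xi_i\ne\xi'_i$ for some $i<d$. As $q$ is a power of two, there is an integer $w_i$ with $(\xi_i-\xi_i')w_i\equiv q/2\bmod q$. Put $w_d:=-\xi_i'w_i$, and let the other coordinates of $w$ be zero. Translation by $2^jw$ again changes the sign of $\phi_x$ and preserves $\phi_{x'}$.

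(b) Fix $\iota$ and omit it. Let $u$ be such that $1\le|S_u\cap Y|\le l$, and put $Y(u):=\{x\in Y:u\in V_x\}$. The sets $V_x$, $x\in Y(u)$, are nested. Let $V(u)$ be the smallest of them, and put
$$
J(u):=V(u)\cap\bigcap\{P_x:x\in Y(u),\ u\in P_x\}.
$$
The set $J(u)$ determines the trace, since a point $x\in Y$ lies in $S_u$ exactly when $J(u)\subseteq V_x$ and $J(u)\not\subseteq P_x$.

Each $P_x$ is a level set of one character of $U$, and $V(u)$ is a joint level set of $d$ characters. Thus $J(u)$ is the set on which these characters, or equivalently all members of the group that they generate, take the same values as at $u$. That group is an abelian $2$-group of rank at most $d$. Any generating set of such a group contains a generating set of size at most $d$: take a basis of the quotient by the subgroup of squares.

Suppose that this smaller generating set contains the characters of at most $d-1$ of the sets $P_x$. Then put $J_0:=V(u)$, which is $V_{x_0}$ for some $x_0\in Y(u)$. Otherwise it consists of the characters of $d$ sets $P_x$. Then put $J_0:=P_{x_0}$, where $x_0$ is the deepest of these $d$ points. In both cases
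$$
J(u)=J_0\cap P_{x_1}\cap\cdots\cap P_{x_s},\qquad s\le d-1,
$$
where $x_1,\ldots,x_s$ lie in $Y_0:=\{x\in Y:V_x\supseteq V_{x_0}\}\subseteq Y(u)$ and do not lie in $S_u$.

There are at most $2|Y|$ choices of $(x_0,J_0)$. Fix one of them. Following Clarkson and Shor~\cite{CS-89}, sample the points of $Y_0$ independently with probability $1/(l+1)$. With probability at least $(l+1)^{1-d}/3$, the sample $R$ contains $x_1,\ldots,x_s$ and avoids $S_u$. In that event $J_0\cap\bigcap_{x\in R}P_x=J(u)$. These events are disjoint for different sets $J(u)$, so there are at most $3(l+1)^{d-1}$ such sets. Summing over $(x_0,J_0)$ and $\iota$ gives the claim.
\end{proof}

\paragraph{The case $d_1=1$.}
We compose copies of $\Gamma_{q,r}$ along a tree, using a red and a blue family as in the construction of P\'alv\"olgyi~\cite{Pal-10}. Let $T\ge1$, and take a disjoint copy of $\Gamma_{q,r}$ for every word of length less than $T$ over the alphabet $U\times\{0,1\}$. Each word $(u_1,\iota_1)\cdots(u_T,\iota_T)$ defines two sets. In the copy indexed by the first $t-1$ letters, for $1\le t\le T$, the red set takes $S_{u_t}^{\iota_t}$ and the blue set takes $S_{u_t}^{1-\iota_t}$.

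A nonempty trace is determined by its family, the deepest copy that it meets, and its part in that copy. By Lemma~\ref{lem:gadget}(b), the system has the $(d,1)$ property with a constant depending only on $d$.

Given a coloring, we can use Lemma~\ref{lem:gadget}(a) to choose the letters one at a time so that, in each of the $T$ copies, the red sum exceeds the blue sum by at least $\sqrt{rq^{d-1}}$. So some set has discrepancy at least $\frac T2\sqrt{rq^{d-1}}$. There are at most $(2|U|)^T\le(2^rq)^{dT}$ points. After adding isolated points we obtain a system on $n$ points with sets of size at most $k$, provided that
\begin{equation}
\label{eq:fit}
(2^rq)^{dT}\le n\qquad\mbox{and}\qquad Trq^d\le k.
\end{equation}

Let $1\le k\le n$ and $b:=\max\{1,k/L\}$. Let $q\ge2$ be the least power of two with $q^d\ge b$, and put
$$
r:=\lceil\log2b\rceil,\qquad T:=\left\lfloor\frac{\min\{k,L\}}{6d\,2^dr}\right\rfloor.
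$$
Then~(\ref{eq:fit}) holds, because $q\le2^r$, $L\le3\log n$ and $q^d\le2^db$. If $T\ge1$, the discrepancy is $\Omega(\min\{k,L\}b^\alpha/\sqrt r)=\Omega(D(k,n))$.

Suppose that $T=0$, so that $\min\{k,L\}=O(\log2b)$. If $b<2^{2d+2}$, then $k=b\min\{k,L\}$ is bounded, and one singleton suffices. Otherwise $k>L$ and $\rho=\Theta(L)$. We then take instead $T:=1$, $r:=\lceil L/d\rceil$, and the largest power of two $q$ with $q^d\le b/2^{d+2}$. Again~(\ref{eq:fit}) holds, and the discrepancy is $\Omega(\sqrt L\,b^\alpha)=\Omega(D(k,n))$. This proves:

\begin{theorem}
\label{thm:lower1}
For all $1\le k\le n$ there is an $n$-point system with the $(d,1)$ property, with a constant depending only on $d$, whose sets have size at most $k$ and in which every coloring gives some set discrepancy $\Omega(D(k,n))$.
\end{theorem}

For $k=\lfloor\frac12\log n\rfloor$ we have $D(k,n)=k=\Omega(k^\alpha\log^{1-\alpha}n)$. So the logarithmic factor for $d_1=1$ in Theorem~\ref{thm:main} is optimal.

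\paragraph{The case $1<d_1<d$.}
Here the loss comes from the need to serve $\Theta(\log n)$ different sizes with one coloring.

\begin{theorem}
\label{thm:lower2}
Let $1<d_1<d$. For every large $n$ there is an $n$-point system with the $(d,d_1)$ property, with a constant depending only on $d$ and $d_1$, in which every coloring $\chi$ has a nonempty set $S$ with
$$
|\chi(S)|=\Omega\left(|S|^{1/2-d_1/(2d)}n^{(d_1-1)/(2d)}\log^{1/(2d)}n\right).
$$
\end{theorem}
\begin{proof}
Put $t_0:=\lfloor d_1\rfloor+1$ and $\nu:=(t_0-d_1)/(5d_1t_0)$. Fix $\zeta>0$ with
$$
d\zeta<\min\{1/2,\ 1-1/d_1,\ \nu(d_1-1)\},
$$
and put $M:=\lfloor\zeta\log n\rfloor$. For $q=2,4,\ldots,2^M$ let $\beta_q:=(Mq^d/n)^{1/d_1}$. These numbers form a geometric progression and are at most $n^{-1/(2d_1)}$.

For each $q$ fix a map $\varphi_q:X\to\Gamma_{q,1}$ whose fibers have sizes as equal as possible. Draw $\lceil4\beta_q^{-d_1}\rceil$ random \emph{base sets} $B\subseteq X$, each containing each point with probability $\beta_q$. All choices are independent. The system consists of $\emptyset$ and the sets $B\cap\varphi_q^{-1}(S_u^\iota)$. We show that it has both required properties with probability $1-o(1)$.

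\smallskip\noindent\emph{Discrepancy.}
Fix a coloring $\chi$. For a base set $B$, the $q^d/2$ variables $z_x:=\chi(B\cap\varphi_q^{-1}(x))$ are independent. Each is a sum of independent terms bounded by $1$, and its variance $\Theta(\beta_qn/q^d)$ tends to infinity. By the Berry--Esseen theorem there is $c>0$ such that $|z_x|\le c\sqrt{\beta_qn/q^d}$ has probability at most $1/16$. The probability that this happens for at least half of the $x$ is at most $2^{-q^d/2}$.

The sum of $q^d/2$ over all base sets is at least $2n$. By a union bound over the $2^n$ colorings, with probability at least $1-2^{-n}$ every coloring has a base set with $\|z\|_2^2=\Omega(\beta_qn)$. Lemma~\ref{lem:gadget}(a) then gives a set $S\subseteq B$ with $|\chi(S)|=\Omega(\sqrt{\beta_qn/q})$. By Chernoff's bound, with probability $1-o(1)$ all base sets have $|B|\le2\beta_qn$. In that case
$$
|S|^{1/2-d_1/(2d)}n^{(d_1-1)/(2d)}M^{1/(2d)}
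=O\left(\sqrt{\beta_qn}\,\left(M\beta_q^{-d_1}/n\right)^{1/(2d)}\right)=O\left(\sqrt{\beta_qn/q}\right),
$$
as required.

\smallskip\noindent\emph{Counting traces.}
Let $|Y|=m$ and $1\le l\le m$. There are $O(m^{d_1})$ subsets of $Y$ of size less than $t_0$. So we need only consider base sets for which $t_B:=|B\cap Y|$ is at least $t_0$. Let $f_B$ be the number of traces of size at most $l$ that such a base set produces, and put $f_B:=0$ for the other base sets. By Lemma~\ref{lem:gadget}(b),
$$
f_B=O\left(\min\{t_B^d,\,t_Bl^{d-1}\}\right)=O\left(t_B^{d_1}l^{d-d_1}\right),\qquad\mbox{and also}\qquad f_B\le2q^d\le2n^{d\zeta}.
$$
We must show that $\sum_Bf_B=O(m^{d_1}l^{d-d_1})$.

Suppose first that $m\le n^\nu$, and let $\Sigma$ be the sum of those $t_B$ that are at least $t_0$. Since $\Pr[t_B=t]\le(m\beta_q)^t$,
$$
\E\,n^{\nu\Sigma}\le\prod_B\left(1+2(n^{2\nu}\beta_q)^{t_0}\right)\le\exp\Big(10n^{2\nu t_0}\sum_q\beta_q^{t_0-d_1}\Big)\le2,
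$$
by the choice of $\nu$. So $\Sigma\le3m/\nu$, except with probability $2n^{-3m}$. In that case $\sum_Bf_B=O(m^{d_1-1}l^{d-d_1}\Sigma)$ has the required order.

Suppose now that $m>n^\nu$, and put $\mu_q:=m\beta_q$. Then $\E f_B=O(\mu_q^{t_0})$ if $\mu_q\le1$, and $\E f_B=O(\min\{\mu_q^d,\mu_ql^{d-1}\})$ otherwise. There are $O((m/\mu_q)^{d_1})$ base sets for each $q$. Hence
$$
\E\sum_Bf_B=O(m^{d_1})\Big(\sum_{\mu_q\le1}\mu_q^{t_0-d_1}+\sum_{1<\mu_q\le l}\mu_q^{d-d_1}+l^{d-1}\sum_{\mu_q>l}\mu_q^{1-d_1}\Big)=O(m^{d_1}l^{d-d_1}),
$$
where we used $1<d_1<d$ to sum the geometric series. Let $R=O(m^{d_1}l^{d-d_1})$ be at least $m^{d_1}$ and at least six times this expectation. The $f_B$ are independent, so by Chernoff's bound their sum exceeds $R$ with probability at most $2^{-R/(2n^{d\zeta})}$. This is at most $n^{-3m}$, because $d\zeta<\nu(d_1-1)$.

There are at most $n^{m+1}$ pairs $(Y,l)$ with $|Y|=m$, and a union bound completes the proof.
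\end{proof}

\paragraph{Concluding remarks and further research.}
Three questions are left open. First, we do not know whether the coloring of Theorem~\ref{thm:main} can be found in polynomial time when $d_1=1$. Second, Theorem~\ref{thm:profile} is optimal for each single $k$, but we do not know whether the factor $p_k^{-1/(2d)}$ is needed when all sizes are treated at once. Third, the systems of this section are abstract, and the optimal logarithmic factor for halfspaces remains open in every dimension $d\ge2$ other than three.

\appendix

\section{Deferred Proofs}

\subsection{Proof of Lemma~\ref{lem:price}}
\label{app:price}

By a standard approximation, bounded Lipschitz functions that vanish outside $K$ may also be used as test functions for $\lambda_w(K)$.

(a) The first two statements are immediate. For the third we show that $\lambda_w(K\cap K')\le\lambda_w(K)+\lambda_w(K')$. Let $(G_t)_{t\ge0}$ be the stationary Ornstein--Uhlenbeck process with Dirichlet form $\mathcal E(f)=\int\sum_xw_x(\partial_xf)^2d\gamma$. It is a centered Gaussian process with continuous paths. Let $P_T$ be the semigroup of the process killed on leaving $K$. It is self-adjoint on $L^2(K,\gamma)$ and has norm $\exp(-\lambda_w(K)T)$. The probability $p_K(T)$ of staying in $K$ up to time $T$ is $\langle1,P_T1\rangle$. For a test function with $|f|\le1$, positivity, the spectral theorem and Jensen's inequality give
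$$
\exp(-\lambda_w(K)T)\ge p_K(T)\ge\langle f,P_Tf\rangle\ge\|f\|^2\exp\left(-T\mathcal E(f)/\|f\|^2\right).
$$
Hence $\lambda_w(K)=-\lim_{T\to\infty}T^{-1}\ln p_K(T)$.

Royen's Gaussian correlation inequality~\cite{Royen-14} states that $\mu(A\cap A')\ge\mu(A)\mu(A')$ for every centered Gaussian measure $\mu$ on a Euclidean space and all closed symmetric convex sets $A,A'$. Apply it to the events that $G_t\in c\overline K$, respectively $G_t\in c\overline{K'}$, at finitely many given times, where $0<c<1$. Let the times become dense in $[0,T]$, and then let $c\uparrow1$. We obtain $p_{K\cap K'}(T)\ge p_K(T)p_{K'}(T)$, and the claim follows.

(b) Let $\vartheta$ be the continuous function that is $1$ on $(-\infty,t/2]$, is $0$ on $[t,\infty)$, and is linear in between. Take $f(v):=\vartheta(|\langle u,v\rangle|)$. The variable $\xi:=\langle u,G\rangle$ has variance at most $\|u\|_2^2/c_0$. Comparing its density at $y$ and at $y+t/2$, for $0\le y\le t/2$, gives
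$$
\frac{\int(\partial_xf)^2d\gamma}{\int f^2d\gamma}\le\frac{4u_x^2}{t^2}\cdot\frac{\Pr[t/2<|\xi|<t]}{\Pr[|\xi|\le t/2]}\le\frac{4u_x^2}{t^2}\exp\left(-\frac{c_0t^2}{8\|u\|_2^2}\right).
$$

(c) Take $f(v):=\vartheta(\max\{\Psi(v),\Psi(-v)\}-\E\Psi(G))$. By Gaussian concentration, $f=1$ outside a set of measure at most $2\exp(-t^2/(8\beta^2))\le1/2$. So $\int f^2d\gamma\ge1/2$, while $\int(\partial_xf)^2d\gamma\le8\beta_x^2t^{-2}\exp(-t^2/(8\beta^2))$.

(d) Write $\gamma$ also for the Gaussian density. For $f\in C_c^\infty(K)$ with $\int f^2d\gamma=1$, consider the probability density $\varrho:=f^2\gamma$. The Cauchy--Schwarz inequality and integration by parts give
$$
\frac14\|\partial_x\varrho\|_1^2\le\int\left(\partial_x(f\sqrt\gamma)\right)^2dv
=\int\left((\partial_xf)^2+\frac{Q(\one_x)}2f^2-\frac{(\partial_xQ)^2}{16}f^2\right)d\gamma
\le\int(\partial_xf)^2d\gamma+c_0.
$$
Therefore $\inf_\varrho\sum_xw_x\|\partial_x\varrho\|_1^2\le8c_0\sum_xw_x$, where $\varrho$ ranges over the smooth probability densities with compact support in $K$. This holds for all positive $w$, and by monotonicity for all $w\ge0$.

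The functions $\varrho\mapsto\|\partial_x\varrho\|_1^2$ are convex, and $8c_0<1/81$. By the separation theorem there is a single density with $\|\partial_x\varrho\|_1\le1/9$ for all $x$; this step follows~\cite{GFL-26}. Averaging $\varrho$ with its reflection, we may assume that it is even. Its total variation distance from its translate by $6\one_x$ is at most $3\|\partial_x\varrho\|_1\le1/3$.

Finally, as in~\cite{KL-26}, round a sample from $\varrho$ to the nearest point of the grid $M^{-1}\ints^Y$, for a large integer $M$. The resulting distribution has mean zero and finite support in $K$. Rounding commutes with translation by $6\one_x$, so it does not increase these distances. Proposition~\ref{prop:KL}, applied to the vectors $\one_x$, gives a coloring in $K$. \qed

\subsection{Proofs of Claims~\ref{clm:osc} and~\ref{clm:form}}
\label{app:claims}

\begin{proof}[Proof of Claim~\ref{clm:osc}]
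If $S$ is below $F$, then $\one_S-\one_F$ is the sum of the links of levels $m>h$ on the chain of $S$. Since $\sum_{m\ge1}1/(2m^2)<1$,
$$
R_F(g)\le\sum_{m>h}\sum_e\left(\frac{2^{1+h/8}|\langle e,g\rangle|}{\Delta}-\frac1{2m^2}\right)_+,
$$
where $e$ ranges over the links of the descendants of $F$ of level $m$. The Gaussian variable $2^{1+h/8}\langle e,g\rangle/\Delta$ has standard deviation $O(2^{-3m/8})$. So each term has expectation $O(\exp(-c\,2^{3m/4}/m^4))=O(2^{-(d+3)m})$, for a constant $c>0$. A link occurs for at most one node $F$ of level $h$. By~(\ref{eq:N}), the total is $O(N\sum_{m>h}2^{-3m})=O(N2^{-3h})$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:form}]
Put $M:=\lfloor15\eta\log\kappa\rfloor$. Since $\kappa\ge\kappa_0$, this exceeds the level of every test node. Define $Q_0:=Q_1+Q_2+Q_3$, where
\begin{gather*}
Q_1(v):=2^{-M}\sum_{x\in W}v_x^2,\qquad
Q_2(v):=\Delta^{-4}\sum_{S\in\F_M}\left(v(S)-v(S_{-M})\right)^2,\\
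Q_3(v):=\Delta^{-2}\sum_{m\le-M}m^2\sum_{e\mbox{\scriptsize\ of level }m}\langle e,v\rangle^2.
\end{gather*}
Their traces are $2^{-M}|W|$, $O(N2^{(d+1)M}/\Delta^2)$ and $O(NM^22^{-(d-1)M})$. Each is $O^*(\kappa^{-15\eta}|W|)$, because $N=O(|W|)$, $\Delta^2\ge\kappa^{1/2}$ and $15\eta(d+2)=1/2$.

Cut the chain of $S\in\F$ at the levels $M$ and $-M$, and apply the Cauchy--Schwarz inequality to the two outer parts. This gives
$$
\frac{v(S)^2}{\Delta^2}=O\left(Q_1(v)+\frac{(v(S_M)-v(S_{-M}))^2}{\Delta^2}+Q_3(v)\right).
$$
Let $x\in Z\setminus H$, so that $\sum_{F:\,x\in E_F}c_F\le\kappa^{3\eta}$. We also have $c_F=O^*(\Delta^{-2})$, and a node of level $M$ has at most $1+8\log r$ test nodes among its ancestors. Hence
$$
\sum_{F:\,x\in E_F}c_F\|v\|_F^2=O\left(\kappa^{3\eta}(Q_1(v)+Q_3(v))\right)+O^*(Q_2(v))=O^*\left(\kappa^{3\eta}Q_0(v)\right).
$$
A last application of the Cauchy--Schwarz inequality proves the claim.
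\end{proof}

\end{document}
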